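\documentclass[aps,prd,preprint,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Gone}{\Gamma^{(1)}}
\newcommand{\Gtil}{\tilde\Gamma^{(1)}}

\begin{document}

\title{Gauge invariance forces the multiplicative anomaly\\ and leaves no new physics in it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the multiplicative anomaly for charged scalar fields at finite temperature and density. In any even dimension, no definition of the determinant, by $\zeta$-functions or otherwise, can be multiplicative, gauge invariant, and in agreement with convergent products. If gauge invariance is given up only in the time direction, the free gas acquires a spurious vacuum charge whose leading terms are universal. We then treat interacting fields on a compact space of any dimension, with any stable static condensate and gauge field. We prove that the unfactorised determinant gives the canonical one-loop free energy at every temperature, up to covariant counterterms, and we find the anomaly of the normal mode factorisation in closed form. In the symmetric phase, periodicity in the imaginary chemical potential decides whether a factorisation is correct, with no canonical calculation needed.
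\end{abstract}
\maketitle

\section{Introduction}
\label{sec1}

A gaussian functional integral is the determinant of a differential operator, and such determinants are usually computed by splitting the operator into simpler factors. After regularisation this step can change the answer. The difference $\ln\det(XY)-\ln\det X-\ln\det Y$ is the multiplicative anomaly \cite{Wod,KV,Ok}. For a charged Bose gas it depends on the chemical potential, so it appears to alter the thermodynamics.

Consider $N$ real scalar fields on a compact space $\Sigma$ of dimension $d$. The imaginary time $\tau$ has period $\beta$, and $D=d+1$. For a time independent background, the one-loop part of the effective action is
\begin{equation}
\Gone=\frac12\ln\det\ell^2P\;,\qquad P=-(\partial_\tau-A)^2-\nabla^2+U\;.
\label{P}
\end{equation}
Here $\ell$ is the renormalisation length, and $\det$ always means the $\zeta$-function determinant. The real symmetric matrix $U(x)$ contains the masses and interactions. The imaginary antisymmetric matrix $A(x)$ contains the chemical potential $\mu$ and any electrostatic potential. A magnetic field may be included in $\nabla$. The standard example \cite{Kap,HW,BBD} is a complex field of unit charge with interaction $\lambda(\phi_1^2+\phi_2^2)^2/4!$ and background $\bar\phi$, for which
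\begin{equation}
A=\mu\begin{pmatrix}0&i\\-i&0\end{pmatrix},\qquad
U_{ab}=\Big(m^2+\frac\lambda6\bar\phi^2\Big)\delta_{ab}+\frac\lambda3\bar\phi_a\bar\phi_b\;.
\label{example}
\end{equation}

Elizalde, Filippi, Vanzo and Zerbini \cite{EVZ,EFVZ} computed the anomalies of this model for constant backgrounds in flat space, and proposed that they give a new physical term. McKenzie-Smith and Toms \cite{MT98} compared three expressions for the free gas in four flat dimensions: $\Gone_A$, in which the $2\times2$ determinant is taken first; $\Gone_B$, in which $P$ is diagonalised; and $\Gone_C$, in which the two fields are integrated out in turn. Only $\Gone_B$, which equals (\ref{P}), agreed with canonical quantisation. They concluded that the anomaly reconciles the different expressions and contains no new physics.

This leaves three questions. First, is the anomaly needed at all? Dowker \cite{Dowk} disputed its relevance, and Evans \cite{Evans} showed that it is absent with a cutoff or in dimensional regularisation, while it is present in proper time schemes \cite{Evans,EFVZ2}. These arguments examine one scheme at a time.

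Second, does the conclusion of Ref.~\cite{MT98} hold in general? The interacting case was only commented on there, and was later examined for a constant background in flat space \cite{MT00}. The opposite conclusion has also been suggested \cite{Fil}. For $A=0$ the relation between the Euclidean and canonical methods is classical \cite{DK}. Fursaev \cite{Fur1} extended it to stationary backgrounds, by arguments which he describes as not rigorous.

Third, can the correct expression be recognised without knowing the canonical answer? This was posed as an open problem in Ref.~\cite{MT00}.

Sec.~\ref{sec2} answers the first question for all regularisations at once, using only the free field. Sec.~\ref{sec3} answers the other two at one loop. There we make no high temperature expansion, and we do not assume that $A$, $U$ and $\nabla^2$ commute. The estimates we need are proved in the appendix.

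\section{Free Theory}
\label{sec2}

Let $D=2\nu$ be even, and let spacetime be a rectangular torus of volume $\beta V$. We write $\Lambda$ for its lattice of periods and $\Lambda^*$ for the lattice of allowed momenta. The operator for a free complex field in a constant gauge potential $v\in\mathbb R^D$ is
\begin{equation}
P(v,m)=-(\partial+iv)^2+m^2\;,\qquad m>0\;.
\end{equation}
Its eigenvalues are $(k+v)^2+m^2$ with $k\in\Lambda^*$. The time component $v_0=i\mu$ represents an imaginary chemical potential. If $X$ is a finite product of such operators, $X(k)$ denotes the polynomial which gives its eigenvalues.

By a \emph{prescription} we mean any rule which assigns a real number $\ln\Det X$ to each such product. We consider three requirements.
\begin{itemize}
\item[(M)] \emph{Multiplicativity:} $\ln\Det XY=\ln\Det X+\ln\Det Y$.
\item[(G)] \emph{Gauge invariance:} $\Det P(v+k,m)=\Det P(v,m)$ for all $k\in\Lambda^*$.
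\item[(C)] \emph{Agreement with convergent products:} if $g(k)=\ln[X(k)/Y(k)]$ is $O(|k|^{-D-1})$ for large $k\in\mathbb R^D$, then $\ln\Det X-\ln\Det Y=\sum_{k\in\Lambda^*}g(k)$.
\end{itemize}
The two operators in (G) are related by the gauge transformation $e^{ik\cdot x}$. In the time direction (G) is invariance under $\mu\to\mu+2\pi i/\beta$, which $\tr e^{-\beta(H-\mu Q)}$ has because the charge $Q$ is an integer.

The $\zeta$-function determinant satisfies (G), since it depends only on the spectrum. It satisfies (C), since $\sum_kY(k)^{-s}(e^{-sg(k)}-1)$ converges uniformly near $s=0$. Poisson summation of the heat trace gives
\begin{equation}
\ln\det\ell^2P(v,m)=\beta V\Big[e(m)+\sum_{x\in\Lambda,\,x\neq0}e^{-iv\cdot x}G_m(x)\Big]\;,
\label{zetafree}
\end{equation}
where $e(m)$ is independent of $v$ and
\begin{equation}
G_m(x)=-\int_0^\infty\frac{dt}{t}\,(4\pi t)^{-\nu}e^{-x^2/4t-m^2t}\;.
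\end{equation}
Equation (\ref{zetafree}) is the expression $\Gone_B$. Away from $x=0$, $G_m$ is the Fourier transform of $\ln(k^2+m^2)$, with the convention $\hat g(x)=(2\pi)^{-D}\int d^Dk\,e^{ik\cdot x}g(k)$. Expanding $e^{-m^2t}$ shows that for small $x$
\begin{equation}
G_m(x)=-\frac1{(4\pi)^\nu}\sum_{r=1}^\nu\frac{(r-1)!\,(-m^2)^{\nu-r}}{(\nu-r)!}\Big(\frac4{x^2}\Big)^r+\alpha_1(m)\ln|x|+\alpha_2(m)+o(1)\;.
\label{Gsmall}
\end{equation}
If $g$ is as in (C), then $\hat g$ is continuous and decays exponentially. The Poisson formula therefore applies:
\begin{equation}
\sum_{k\in\Lambda^*}g(k)=\beta V\sum_{x\in\Lambda}\hat g(x)\;.
\label{Poisson}
\end{equation}

\subsection{A convergent product}

For $h,\eta>0$ define the differences
\begin{equation}
\mathcal Df(k)=\sum_{\alpha=0}^d\big[f(k+he_\alpha)+f(k-he_\alpha)-2f(k)\big]\;,\qquad
\delta f=f|_{m^2+\eta}-f|_{m^2}\;,
\end{equation}
where the $e_\alpha$ are unit vectors. We claim that
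\begin{equation}
g_r(k)\equiv\mathcal D^r\delta^{\nu-r}\ln(k^2+m^2)=O(|k|^{-D-2})\;,\qquad 1\le r\le\nu\;.
\label{gr}
\end{equation}
Put $j=\nu-r$. At large $k$, $\delta^j\ln(k^2+m^2)$ is a multiple of $|k|^{-2j}$ (of $\ln k^2$ if $j=0$) plus a remainder $O(|k|^{-2j-2})$, and each $k$-derivative lowers the order by one. By Taylor's theorem, $\mathcal D^r$ equals $h^{2r}\Delta_k^r$ up to derivatives of order $2r+2$, where $\Delta_k$ is the Laplacian in momentum space. It remains to check that $\Delta_k^r$ annihilates the leading term. This follows from
\begin{equation}
\Delta_k\ln k^2=4(\nu-1)|k|^{-2}\;,\qquad\Delta_k|k|^{-2i}=4i(i+1-\nu)|k|^{-2i-2}\;,
\end{equation}
because the last of the $r$ steps has $i=\nu-1$. This proves (\ref{gr}).

Now take all the periods equal to $\beta$, and $h=2\pi/\beta$. Then $\mathcal D^\nu f(k)=\sum_vn_vf(k+v)$, a finite sum over $v\in\Lambda^*$ with integers $n_v$ which add up to zero. Define
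\begin{equation}
X=\prod_{n_v>0}P(v,m)^{n_v}\;,\qquad Y=\prod_{n_v<0}P(v,m)^{-n_v}\;.
\label{XY}
\end{equation}
These products have the same number of factors, and each factor is a gauge transform of $P(0,m)$. We have $\ln[X(k)/Y(k)]=g_\nu(k)$, and for $x\ne0$
\begin{equation}
\hat g_\nu(x)=\Big[-4\sum_\alpha\sin^2(hx_\alpha/2)\Big]^\nu G_m(x)\;.
\end{equation}
This vanishes at every non-zero point of $\Lambda$. By (\ref{Gsmall}), its limit at $x=0$ is $(-1)^{\nu-1}(\nu-1)!\,h^D/\pi^\nu$. Hence (\ref{Poisson}) gives
\begin{equation}
\sum_{k\in\Lambda^*}\ln\frac{X(k)}{Y(k)}=(-1)^{\nu-1}(\nu-1)!\,(4\pi)^\nu\;.
\label{product}
\end{equation}
The right side is $4\pi$ for $D=2$ and $-16\pi^2$ for $D=4$. For $D=2$ there is a direct check: the sum over a square of side $2J$ telescopes, and tends to $4\int_{-J}^J2J\,dk/(J^2+k^2)=4\pi$.

Let $a(X)$ be $\ln\Det X$ minus the sum of $\ln\Det$ over the factors of $X$. If (G) holds, these sums are the same for $X$ and $Y$. Applying (C) then gives our first result.

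\medskip\noindent\textbf{Result 1.} \emph{On a torus of dimension $D=2\nu$ with equal periods, every prescription which satisfies {\rm(G)} and {\rm(C)} has}
\begin{equation}
a(X)-a(Y)=(-1)^{\nu-1}(\nu-1)!\,(4\pi)^\nu
\end{equation}
\emph{for the operators {\rm(\ref{XY})}. In particular, no prescription satisfies {\rm(M)}, {\rm(G)} and {\rm(C)}.}
\medskip

We have not assumed that the prescription is local, analytic, or even continuous. The restriction to even $D$ is necessary. On a closed manifold of odd dimension the $\zeta$-function determinant is multiplicative for positive self-adjoint elliptic differential operators \cite{KV}, so it meets all three requirements.

\subsection{The cost of removing the anomaly}

Suppose that we insist on (M) and (C), and impose (G) only for $k_0=0$. We call this spatial gauge invariance. The periods are arbitrary again.

\medskip\noindent\textbf{Result 2.} \emph{There are spatially gauge invariant prescriptions which satisfy {\rm(M)} and {\rm(C)} and for which $\ln\Det P(v,m)$ is continuous in $v$ and $m$. For every one of them,}
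\begin{equation}
\ln\Det P(v,m)=\ln\det\ell^2P(v,m)-\beta V\,\mathcal E_D(m,\mu)+b(m)+\rho(\mu,m^2)\;,
\label{rigid}
\end{equation}
\emph{where $b$ is independent of $v$, $\rho$ is a polynomial containing only terms $\mu^im^{2j}$ with $i+2j<D$, and}
\begin{equation}
\mathcal E_D(m,\mu)=\frac1{(4\pi)^\nu}\sum_{r=1}^\nu\frac{(r-1)!}{(2r)!\,(\nu-r)!}\,(2\mu)^{2r}(-m^2)^{\nu-r}\;.
\label{ED}
\end{equation}

We first construct an example. For $X=\prod_iP(v_i,m_i)$ let $G_X(x)=\sum_ie^{-iv_i\cdot x}G_{m_i}(x)$. This is the Fourier transform of $\ln X(k)$ away from the origin, so it depends only on $X$. Define
\begin{equation}
\ln\Det_0X=\beta V\Big[\mathop{\rm f.p.}_{\tau\to0^+}G_X(\tau e_0)+\sum_{x\in\Lambda,\,x\neq0}G_X(x)\Big]\;,
\end{equation}
where the finite part discards negative powers of $\tau$ and $\ln\tau$. Property (M) is clear. Property (C) follows from (\ref{Poisson}), since the finite part of the continuous function $G_X-G_Y=\hat g$ is its value at zero. The spatial components of $v$ enter only through phases $e^{-iv\cdot x}$ with $x\in\Lambda$, which gives spatial gauge invariance. Finally, multiply (\ref{Gsmall}) by $e^{-iv_0\tau}=e^{\mu\tau}$. The finite part is $-\mathcal E_D+\alpha_2(m)$, so (\ref{rigid}) holds for $\Det_0$ with $\rho=0$.

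Now let $\Det$ be any prescription with the stated properties, and put
\begin{equation}
u(v,m^2)=\ln\Det P(v,m)-\ln\Det_0P(v,m)\;.
\end{equation}
By (M) and (C), a finite difference operator in $(v,m^2)$ with integer coefficients annihilates $u$ whenever it makes $\ln[(k+v)^2+m^2]$ of order $|k|^{-D-1}$. This applies to every difference of order $i$ in $v$ and $j$ in $m^2$ with $i+2j>D$. Since $u$ is continuous and the steps are arbitrary, the corresponding derivatives of $u$ vanish as distributions. Thus $u$ is a polynomial whose terms have $i+2j\le D$.

The polynomial $u$ is periodic in the spatial components of $v$, so it does not depend on them. By (\ref{gr}) it is also annihilated by $\mathcal D^r\delta^{\nu-r}$, with $\mathcal D$ acting on $v$, for $1\le r\le\nu$. On such a polynomial this operator returns $(2r)!\,(\nu-r)!\,h^{2r}\eta^{\nu-r}$ times the coefficient of $v_0^{2r}m^{2(\nu-r)}$. These coefficients therefore vanish. The only term left with $i+2j=D$ is $m^D$, which we include in $b(m)$. This proves Result~2.

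The coefficient of $\mu^D$ in (\ref{ED}) is not zero, so (\ref{rigid}) is never periodic in $v_0$. For continuous prescriptions, the incompatibility of (M), (G) and (C) therefore holds at every temperature and for every box. Continued to real $\mu$ with $|\mu|<m$, (\ref{rigid}) gives the gas a charge at zero temperature. In four dimensions
\begin{equation}
\frac QV=\frac{\mu^3}{6\pi^2}-\frac{m^2\mu}{4\pi^2}+\text{terms of lower dimension}\;.
\end{equation}
The function $\mathcal E_D$ is the one found in Ref.~\cite{EFVZ} as the difference between two particular $\zeta$-function factorisations. Result~2 shows that it does not depend on $\zeta$-functions. It measures the loss of gauge invariance which comes with (M) and (C).

\section{Interacting Field}
\label{sec3}

We return to the general operator (\ref{P}), in any dimension. The space $\Sigma$ may be curved, and may have a smooth boundary with Dirichlet or Neumann conditions. The coefficients are smooth, and the connection in $\nabla$ is real and orthogonal. Our only other assumption is that the background is stable:
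\begin{equation}
W\equiv-\nabla^2+U-A^2>0\;.
\label{stable}
\end{equation}
For the free gas on a torus this says $|\mu|<m$. An exact Goldstone zero mode must be lifted by a source. On fields proportional to $e^{i\omega\tau}$, $P$ becomes
\begin{equation}
P(\omega)=\omega^2+2i\omega A+W\;.
\end{equation}

\subsection{Normal modes and canonical quantisation}
\label{sec3.1}

The part of $H-\mu Q$ which is quadratic in the fluctuations $\phi$ and their momenta $\pi$ is
\begin{equation}
\frac12\int_\Sigma d\sigma_x\big(|\pi+iA\phi|^2+\phi^TW\phi\big)\;.
\label{H}
\end{equation}
The matrix $iA$ is real, so (\ref{stable}) is the condition that (\ref{H}) be positive. A normal mode $f$ of frequency $E$ obeys $(W-2EA-E^2)f=0$. With $w=W^{1/2}$, this says that $(wf/E,f)$ is an eigenvector, with eigenvalue $E$, of
\begin{equation}
\mathcal H=\begin{pmatrix}0&w\\w&-2A\end{pmatrix}.
\label{calH}
\end{equation}
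This operator is self-adjoint and invertible, with discrete spectrum. Complex conjugation, followed by a change of sign of one component, turns $\mathcal H$ into $-\mathcal H$. The eigenvalues therefore come in pairs $\pm E_n$ with $E_n>0$. Since $A$ is bounded, Weyl's law shows that $E_n$ grows like $n^{1/d}$.

Each mode is a harmonic oscillator, so canonical quantisation gives
\begin{equation}
-\ln Z=\sum_n\Big\{\frac12\beta E_n+\ln\big(1-e^{-\beta E_n}\big)\Big\}\;.
\label{formal}
\end{equation}
The divergent first sum now depends on $\mu$ in a complicated way, and its finite part is exactly what is in dispute. We define it with Pauli--Villars fields, which respect gauge invariance and covariance and involve no determinant. Let $E_{n,i}$ be the frequencies when $U$ is replaced by $U+M_i^2$. Take $c_0=1$, $M_0=0$, and $\sum_ic_iM_i^{2j}=0$ for all integers $0\le j\le D/2$. We set
\begin{equation}
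\Gamma_{\rm can}=\lim_{\tau\to0^+}\sum_ic_i\sum_n\Big\{\frac12\beta E_{n,i}\,e^{-\tau E_{n,i}}+\ln\big(1-e^{-\beta E_{n,i}}\big)\Big\}\;.
\label{can}
\end{equation}
The existence of the limit is shown below.

\subsection{Functional integral approach}
\label{sec3.2}

Although $P$ is not self-adjoint, (\ref{stable}) puts its spectrum in the right half plane. We have
\begin{equation}
\Gone=-\frac12\zeta'(0)+\frac12\zeta(0)\ln\ell^2\;,\qquad
\zeta(s)=\frac1{\Gamma(s)}\int_0^\infty dt\,t^{s-1}\Tr e^{-tP}\;.
\end{equation}
For small $t$, $\Tr e^{-tP}\sim\sum_jb_jt^{j-D/2}$ with $j=0,\frac12,1,\ldots$. The $b_j$ are integrals of local, covariant, gauge invariant densities over spacetime and its boundary \cite{Gilkey,Vass}.

\medskip\noindent\textbf{Result 3.} \emph{For every background obeying {\rm(\ref{stable})} and every $\beta$,}
\begin{equation}
\Gone=\beta\varepsilon+\sum_n\ln\big(1-e^{-\beta E_n}\big)\;,
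\label{exact}
\end{equation}
\emph{with $\varepsilon$ independent of $\beta$. The limit {\rm(\ref{can})} exists. As the regulator masses tend to infinity in fixed ratios,}
\begin{equation}
\Gamma_{\rm can}=\Gone+\sum_{j\le D/2}C_j\,b_j+o(1)\;,
\label{counter}
\end{equation}
\emph{where the $C_j$ depend only on $D$, $\ell$ and the regulator parameters.}
\medskip

To prove this, define
\begin{equation}
K(t,\tau)=\int_{-\infty}^\infty\frac{d\omega}{2\pi}\,e^{i\omega\tau}\Tr e^{-tP(\omega)}\;,
\end{equation}
with the trace taken over $\Sigma$. In the appendix we show that $K$ is even in $\tau$, that
\begin{equation}
|K|+\sqrt t\,|\partial_\tau K|\le C_k'\,t^{-D/2}e^{-ct}\big(1+|\tau|/\sqrt t\big)^{-k}
\label{Kbound}
\end{equation}
for some $c>0$ and every $k$, and that
\begin{equation}
\int_0^\infty\frac{dt}t\,K(t,\tau)=\frac1\tau\sum_ne^{-\tau E_n}\qquad(\tau>0)\;.
\label{key}
\end{equation}
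This identity links the Euclidean operator to the real time frequencies. It takes the place of the explicit eigenvalues which are available in the free theory.

Poisson summation over the frequencies $\omega_j=2\pi j/\beta$ gives $\Tr e^{-tP}=\beta\sum_{l\in\mathbb Z}K(t,l\beta)$. Hence
\begin{equation}
\zeta(s)=\beta\zeta_0(s)+\frac{2\beta}{\Gamma(s)}\sum_{l=1}^\infty\int_0^\infty dt\,t^{s-1}K(t,l\beta)\;,\qquad
\zeta_0(s)=\frac1{\Gamma(s)}\int_0^\infty dt\,t^{s-1}K(t,0)\;.
\label{split}
\end{equation}
By (\ref{Kbound}) the sum over $l$ is an entire function of $s$, and (\ref{key}) gives its value at $s=0$. The second term of $\zeta(s)$ is therefore $-2s\sum_n\ln(1-e^{-\beta E_n})+O(s^2)$. This proves (\ref{exact}), with $\varepsilon=-\frac12\zeta_0'(0)+\frac12\zeta_0(0)\ln\ell^2$.

Replacing $U$ by $U+M_i^2$ multiplies $K$ by $e^{-tM_i^2}$. The function $F(t)=\sum_ic_ie^{-tM_i^2}$ vanishes at $t=0$ to an order greater than $D/2$. The integral for $\sum_ic_i\zeta_{0,i}(s)$ thus converges near $s=0$, and
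\begin{equation}
\sum_ic_i\varepsilon_i=-\frac12\int_0^\infty\frac{dt}t\,F(t)K(t,0)\;.
\label{PV1}
\end{equation}
On the other hand, multiplying (\ref{key}) by $\tau$ and differentiating gives
\begin{equation}
\frac12\sum_ic_i\sum_nE_{n,i}\,e^{-\tau E_{n,i}}=-\frac12\int_0^\infty\frac{dt}t\,F(t)\big[K(t,\tau)+\tau\partial_\tau K(t,\tau)\big]\;.
\end{equation}
By (\ref{Kbound}) and dominated convergence, this tends to (\ref{PV1}) as $\tau\to0$. We obtain the exact relation
\begin{equation}
\Gamma_{\rm can}=\sum_ic_i\,\Gone\big|_{U\to U+M_i^2}\;.
\end{equation}
For large $M$, the $\zeta$-function of $P+M^2$ has the expansion $\sum_jb_jM^{D-2j-2s}\,\Gamma(s+j-D/2)/\Gamma(s)$, uniformly near $s=0$. The terms with $j>D/2$ vanish in the limit, which proves (\ref{counter}).

For the model (\ref{example}) in four dimensions, the $b_j$ with $j\le2$ do not contain $\mu$. The whole $\mu$-dependence of the canonical one-loop free energy is therefore that of $\Gone$, in the broken phase as well as the symmetric one.

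\subsection{The anomaly of the normal mode factorisation}
\label{sec3.3}

It is customary \cite{Kap,BBD} to write the determinant as a product of factors $\omega_j^2+E_n^2$. These are the eigenvalues of the operators called $L_\pm$ in Ref.~\cite{EFVZ}. Let $\Gtil$ be the effective action defined by $\tilde\zeta(s)=\sum_{j,n}(\omega_j^2+E_n^2)^{-s}$.

To compare it with $\Gone$ we need the heat expansion on $\Sigma$,
\begin{equation}
\theta(t,\omega)\equiv\Tr e^{-t(W+2i\omega A)}\sim\sum_j\ \sum_{0\le2r\le j}a_{j,r}\,\omega^{2r}t^{j-d/2}\;.
\label{theta}
\end{equation}
The coefficient of $t^{j-d/2}$ is a local polynomial of degree at most $j$ in the potential, and half-integer $j$ occur only if there is a boundary \cite{Gilkey,Vass}. Only even powers of $\omega$ appear, because the transpose of $W+2i\omega A$ is $W-2i\omega A$. These coefficients are known to govern the asymptotic distribution of the $E_n$ \cite{Fur2} and the divergences of their sum \cite{Vass2}. They also determine the finite difference we want.

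\medskip\noindent\textbf{Result 4.} \emph{For every background obeying {\rm(\ref{stable})} and every $\beta$,}
\begin{equation}
\Gtil-\Gone=\frac\beta{2\pi}\sum_{1\le r\le D/2}\Gamma\big(r+\tfrac12\big)\Big(1+\frac13+\cdots+\frac1{2r-1}\Big)\,a_{D/2+r,\,r}\;.
\label{anomaly}
\end{equation}

The sum over $j$ in $\tilde\zeta$ is standard (see the appendix of Ref.~\cite{MT98}):
\begin{equation}
\tilde\zeta(s)=\beta\tilde\zeta_0(s)-2s\sum_n\ln\big(1-e^{-\beta E_n}\big)+O(s^2)\;,\qquad
\tilde\zeta_0(s)=\frac{\Gamma(s-\frac12)}{2\sqrt\pi\,\Gamma(s)}\sum_nE_n^{1-2s}\;.
\end{equation}
The thermal term is the same as in (\ref{split}), so we need only compare $\tilde\zeta_0$ with $\zeta_0$. For large $\operatorname{Re}s$, multiply (\ref{key}) by $\tau^{2s-1}$ and integrate over $\tau>0$. The right side gives $\Gamma(2s-1)\sum_nE_n^{1-2s}$. On the left put $\tau=2\sqrt t\,y$. The duplication formula for the $\Gamma$-function then gives
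\begin{equation}
\tilde\zeta_0(s)=\frac1{\Gamma(s)}\int_0^\infty dt\,t^{s-1}K_s(t)\;,\qquad
K_s(t)=\frac2{\Gamma(s)}\int_0^\infty dy\,y^{2s-1}K(t,2\sqrt t\,y)\;.
\end{equation}
One integration by parts shows that $K_s(t)$ is analytic for $\operatorname{Re}s>-\frac12$, and that $K_0(t)=K(t,0)$. By (\ref{Kbound}) it decays exponentially at large $t$.

For small $t$ the appendix gives
\begin{equation}
K(t,2\sqrt t\,y)\sim\frac1{2\sqrt\pi}\sum_{j,r}a_{j,r}\,t^{j-r-D/2}\Big(-\frac14\partial_y^2\Big)^re^{-y^2}\;.
\label{Kexp}
\end{equation}
The remainders and their $y$-derivatives decay rapidly in $y$, so we may integrate term by term. Integrating by parts for large $s$ and continuing analytically, we have
\begin{equation}
\frac2{\Gamma(s)}\int_0^\infty dy\,y^{2s-1}\Big(-\frac14\partial_y^2\Big)^re^{-y^2}=\prod_{i=1}^r\big(i-\tfrac12-s\big)\;.
\end{equation}
Thus $K_s(t)$ has an expansion in powers of $t$, uniformly near $s=0$, and the coefficient of $t^0$ is
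\begin{equation}
\kappa(s)=\frac1{2\sqrt\pi}\sum_{0\le r\le D/2}a_{D/2+r,\,r}\prod_{i=1}^r\big(i-\tfrac12-s\big)\;.
\end{equation}
In the continuation of $\int dt\,t^{s-1}(K_s-K_0)$ to $s=0$, this coefficient contributes $[\kappa(s)-\kappa(0)]/s$. Every other contribution is analytic there, and vanishes because $K_s-K_0$ does. Hence
\begin{equation}
\tilde\zeta_0(s)-\zeta_0(s)=s\,\kappa'(0)+O(s^2)\;.
\end{equation}
It follows that $\Gtil-\Gone=-\frac12\beta\kappa'(0)$, which is (\ref{anomaly}).

Take $D=4$ with no boundary. For the operator $-\nabla^2+\mathcal V$, the terms of the $j=3$ coefficient which are non-linear in $\mathcal V$ are \cite{Gilkey,Vass}
\begin{equation}
(4\pi)^{-3/2}\int_\Sigma d\sigma_x\tr\Big[-\frac16\mathcal V^3+\frac1{12}R\,\mathcal V^2-\frac1{12}(\nabla\mathcal V)^2\Big]\;,
\end{equation}
where $R$ is the scalar curvature. The only quartic term in the integrand for $j=4$ is $\mathcal V^4/24$. Setting $\mathcal V=U-A^2+2i\omega A$, we find
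\begin{align}
a_{3,1}&=(4\pi)^{-3/2}\int_\Sigma d\sigma_x\tr\Big[2\Big(U-A^2-\frac R6\Big)A^2+\frac13(\nabla A)^2\Big]\;,\\
a_{4,2}&=(4\pi)^{-3/2}\int_\Sigma d\sigma_x\,\frac23\tr A^4\;.
\end{align}
Therefore
\begin{equation}
\Gtil-\Gone=\frac\beta{16\pi^2}\int_\Sigma d\sigma_x\tr\Big[\Big(U-\frac R6\Big)A^2-\frac13A^4+\frac16(\nabla A)^2\Big]\;.
\label{four}
\end{equation}
For the model (\ref{example}) this is
\begin{equation}
\Gtil-\Gone=\frac{\beta\mu^2}{8\pi^2}\int_\Sigma d\sigma_x\Big[m^2+\frac\lambda3\bar\phi^2(x)-\frac R6-\frac{\mu^2}3\Big]\;.
\label{fourexample}
\end{equation}
With $R=0$ and constant $\bar\phi$ it reproduces the value in Refs.~\cite{EFVZ,MT00}. For the free field it is $-\beta V\mathcal E_4$, the term found by a different method in Sec.~\ref{sec2}.

For a constant background, the term $\mu^2\bar\phi^2$ in (\ref{fourexample}) could be taken for a finite field renormalisation. Such a renormalisation would produce the combination $|\nabla\bar\phi|^2-\mu^2\bar\phi^2$. The gradient term is absent from (\ref{fourexample}), so no covariant counterterm removes the discrepancy.

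For odd $D$, (\ref{anomaly}) vanishes if $\Sigma$ has no boundary, but need not vanish otherwise. For $D=3$ the relevant term of the $j=\frac52$ coefficient is $\mp\frac18(4\pi)^{-1/2}\oint\tr\mathcal V^2$, with the upper sign for Dirichlet and the lower for Neumann conditions \cite{Vass}. This gives
\begin{equation}
\Gtil-\Gone=\pm\frac\beta{16\pi}\oint_{\partial\Sigma}\tr A^2\;.
\end{equation}

\subsection{The charge and the choice of factorisation}
\label{sec3.4}

Suppose that the background has a conserved charge. That is, some constant imaginary antisymmetric matrix $q$ with integer eigenvalues commutes with $U$, $A$ and $\nabla$. Replace $A$ by $A+\mu q$, and assume (\ref{stable}) both at $0$ and at $\mu$. Since $W$ is concave in $\mu$, it is then positive in between.

On each eigenspace of $q$, the effect of $\mu$ is the shift $\omega\to\omega+i\mu q$. The heat trace is entire in $\omega$ and has gaussian decay in horizontal strips, so we may shift the contour in $K(t,0)$. It follows that $\varepsilon$ is independent of $\mu$. The eigenvalues of $\mathcal H$ move by $-\mu q$, and none crosses zero. Equation (\ref{exact}) becomes
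\begin{equation}
\Gone=\beta\varepsilon+\sum_n\ln\big(1-e^{-\beta(E_n-\mu q_n)}\big)\;,
\label{Bose}
\end{equation}
where $q_n$ is the charge of the mode, and $\varepsilon$ and $E_n$ are taken at $\mu=0$. This is the Bose--Einstein result with a neutral vacuum, now valid in a static external field.

Let $\Gamma'$ be any other expression for the effective action which differs from $\Gone$ by a polynomial in $\mu$. By (\ref{anomaly}) this includes $\Gtil$. It also includes $\Gone_A$ and $\Gone_C$, because the anomalies which relate them to $\Gone_B$ depend on finitely many terms of the symbols \cite{KV,Ok}, and these terms are polynomial in $\mu$. The right side of (\ref{Bose}) has period $2\pi i/\beta$, and a periodic polynomial is constant. We conclude the following.

\medskip\noindent\textbf{Result 5.} \emph{The expression $\Gamma'$ gives the canonical charge $-\beta^{-1}\partial\Gone/\partial\mu$ for all allowed $\mu$ if and only if it is invariant under $\mu\to\mu+2\pi i/\beta$.}
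\medskip

The test refers only to $\Gamma'$. It is passed whenever the shift merely permutes the eigenvalues used to define the $\zeta$-function, and this can be seen by inspection. For $\Gone_B$ the eigenvalues are $(\omega_j\pm i\mu)^2+E_n^2$, and the shift relabels $j$. In $\Gone_A$ each eigenvalue is a product of one factor of each sign. The shift moves the two factors in opposite directions, so no relabelling undoes it.

The connection between this periodicity and the absence of a vacuum charge is familiar as the Silver Blaze property \cite{Cohen,MRS}. Here it supplies the criterion asked for in Ref.~\cite{MT00}. In a broken phase the gauge transformation makes the condensate time dependent, so the test cannot be applied at fixed background. Result~3 covers that case: one should use $\Gone$, or equivalently subtract (\ref{anomaly}) from the normal mode expression.

\section{Discussion and conclusions}

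We have extended the conclusion of Ref.~\cite{MT98} from the free gas in flat space to interacting fields on any stable static background of the form (\ref{P}). The unfactorised determinant is the canonical one-loop answer up to ordinary counterterms. The normal mode factorisation differs from it by the local term (\ref{anomaly}). Local corrections also arise when a $\zeta$-determinant is assembled from the determinants of its Fourier components \cite{LV}. The comparison made here is with the real time frequencies, which are the quantities that enter statistical mechanics.

We have also shown that the anomaly cannot be dismissed as a defect of one scheme. This does not contradict the anomaly-free schemes of Evans \cite{Evans}, but it identifies what they give up. A momentum cutoff keeps (M) and (C), and loses (G). Dimensional regularisation keeps (M) and (G), and so assigns the value zero to the convergent sum (\ref{product}). It can do so because the cancellation in (\ref{gr}) fails once the extra components of momentum are added to each factor.

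Result~1 has two precursors. Multiplicative determinants on the full group of elliptic pseudodifferential operators have been classified, and the obstruction there is the absence of a trace extending the ordinary one \cite{Wod,KV,LP}. For loop integrals, Bruque, Cherchiglia and P\'erez-Victoria \cite{BCP} showed that shift invariance conflicts with index contraction in a fixed dimension. What we add is that the obstruction already appears for products of free Klein--Gordon operators, which are the operators at issue in the physical debate, and that it forces the term (\ref{ED}).

Our results are limited to scalar fields at one loop on ultrastatic spacetimes. We have not treated fermions, rotating backgrounds, or backgrounds which violate (\ref{stable}).

\appendix*
\section{The heat kernel}

We prove (\ref{Kbound}), (\ref{Kexp}) and (\ref{key}). We use the Schatten norms $\|\cdot\|_p$ and the H\"older inequality for them \cite{Simon}. Write $B=W+2i\omega A$ with $\omega$ real.

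The operator $e^{-tB}$ is the strong limit of $(e^{-tW/n}e^{-2it\omega A/n})^n$. The second factor is unitary, so H\"older's inequality bounds the $p$-norm of the product by $\|e^{-tW/n}\|_{np}^n=\|e^{-tW}\|_p$. Hence $\|e^{-tB}\|_p\le\|e^{-tW}\|_p$. Duhamel's formula writes $\partial_\omega^ke^{-tB}$ as $(-2it)^k$ times the average of $e^{-tu_0B}Ae^{-tu_1B}\cdots Ae^{-tu_kB}$ over the simplex $u_i\ge0$, $\sum u_i=1$. H\"older's inequality with exponents $1/u_i$ gives
\begin{equation}
\|\partial_\omega^ke^{-tB}\|_1\le(2t\|A\|)^k\Tr e^{-tW}\;.
\label{A1}
\end{equation}
For complex $\omega$ the same holds with $W$ replaced by $W-2A\operatorname{Im}\omega$, which justifies the contour shift in Sec.~\ref{sec3.4}.

By (\ref{stable}), $\Tr e^{-tW}\le Ct^{-d/2}e^{-2ct}$ for some $c>0$. Since $e^{-tP(\omega)}=e^{-t\omega^2}e^{-tB}$, Leibniz's rule gives
\begin{equation}
\|\partial_\omega^ke^{-tP(\omega)}\|_1\le C_k''\,t^{(k-d)/2}e^{-t\omega^2/2-ct}
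\label{A2}
\end{equation}
for real $\omega$ and all $t>0$. Repeated integration by parts in $\omega$ now gives (\ref{Kbound}). The function $K$ is even in $\tau$ because $\theta$ is even in $\omega$.

Next put $\omega=u/\sqrt t$, so that
\begin{equation}
K(t,2\sqrt t\,y)=\frac1{\sqrt t}\int_{-\infty}^\infty\frac{du}{2\pi}\,e^{2iuy-u^2}\,\theta(t,u/\sqrt t)\;.
\label{A3}
\end{equation}
Expand $\theta(t,u/\sqrt t)$ in powers of $u$ up to degree $J$. By (\ref{A1}), the remainder and each of its $u$-derivatives are $O\big(t^{(J+1-d)/2}(1+|u|)^{J+1}\big)$ for $t\le1$. Its contribution to (\ref{A3}) is therefore $O(t^{(J-d)/2})$ and decays rapidly in $y$, as do its $y$-derivatives. The heat expansion (\ref{theta}) is uniform for bounded complex $\omega$, so by Cauchy's formula it gives the small $t$ expansion of each Taylor coefficient. Since $J$ is arbitrary, the gaussian integrals give (\ref{Kexp}).

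For (\ref{key}), fix $k\ge d+2$ and write $P'=\partial_\omega P(\omega)=2\omega+2iA$. We have $\partial_\omega\Tr e^{-tP(\omega)}=-t\Tr(e^{-tP(\omega)}P')$. By (\ref{A2}), the integral over $t$ of $\partial_\omega^{k-1}(e^{-tP(\omega)}P')$ converges in trace norm. Thus
\begin{equation}
-\int_0^\infty\frac{dt}t\,\partial_\omega^k\Tr e^{-tP(\omega)}=\Tr\partial_\omega^{k-1}\big[P(\omega)^{-1}P'\big]\;.
\label{A4}
\end{equation}
Solving the two linear equations defined by (\ref{calH}), we find that the diagonal blocks of $i(\mathcal H+i\omega)^{-1}$ are
\begin{equation}
w\,P(\omega)^{-1}(\omega+2iA)\,w^{-1}\qquad\text{and}\qquad\omega P(\omega)^{-1}\;.
\end{equation}
The operator $(\mathcal H+i\omega)^{-k}$ is of trace class, so we may differentiate $k-1$ times and take the trace in a basis of eigenvectors of $W$. In this basis the factors $w$ and $w^{-1}$ cancel from the diagonal elements, and the two blocks add up to $P(\omega)^{-1}P'$. Therefore
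\begin{equation}
\Tr\partial_\omega^{k-1}\big[P(\omega)^{-1}P'\big]=i\Tr\partial_\omega^{k-1}(\mathcal H+i\omega)^{-1}=\sum_n\partial_\omega^k\ln(\omega^2+E_n^2)\;.
\label{A5}
\end{equation}
Finally, take the Fourier transform in $\omega$ of (\ref{A4}) and (\ref{A5}). The order of integration in (\ref{A4}) can be exchanged by (\ref{A2}). The sum in (\ref{A5}) can be integrated term by term because $\sum_nE_n^{1-k}$ converges. For $\tau>0$,
\begin{equation}
\int_{-\infty}^\infty\frac{d\omega}{2\pi}\,e^{i\omega\tau}\,\partial_\omega^k\ln(\omega^2+E^2)=-(-i\tau)^k\,\frac{e^{-\tau E}}\tau\;,
\end{equation}
while the left side of (\ref{A4}) becomes $-(-i\tau)^k\int_0^\infty K(t,\tau)\,dt/t$. Cancelling the common factor gives (\ref{key}).

\end{document}
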